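# Subgroups normalized by an elementary unitary group: rank three and arbitrary odd part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voronetsky classified the subgroups of $\mathrm{GL}(P)$ normalized by the elementary unitary group of $P=P_0\perp H(P_1)\perp\dots\perp H(P_l)$, assuming that $l\ge4$ and that $P_0$ is nondegenerate and small compared with $l$. We treat all $l\ge 3$, which is optimal, and arbitrary $P_0$. Every such subgroup $G$ satisfies $[[G,\mathrm{EU}],\mathrm{EU}]=\mathrm{EU}(L)$, where $L$ is its level. We also give a sufficient condition for the usual sandwich classification. It is necessary when $\mathrm{End}(P)$ is module-finite or semilocal.

## 1. Introduction

### Setting

Let $K$ be a commutative ring, $C$ an associative unital $K$-algebra, and $e_{-l},\dots,e_l\in C$ orthogonal idempotents with sum $1$. Put
$$e=1-e_0,\qquad B=eCe,\qquad B_{ij}=e_iBe_j,\qquad \varepsilon_i=1-e_i-e_{-i}.$$
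Indices are nonzero unless stated otherwise. A product of additive subgroups means the additive span of the products. We assume throughout:

**(H)** $l\ge3$; the algebra $B$ has a $K$-linear involution $b\mapsto\bar b$ with $\bar e_i=e_{-i}$; and $Be_iB=B$ for all $i$.

Thus $B_{ij}B_{jk}=B_{ik}$. The model case is $C=\mathrm{End}(P)$, with $P$ as in the abstract and each $P_{\pm i}$ a direct summand of a power of each $P_{\pm j}$. We do not need an involution on $C$.

A *transvection* is an element of one of the groups
$$U_i=1+\varepsilon_iCe_i+e_{-i}C\varepsilon_i+e_{-i}Ce_i .$$
Let $E=\langle 1+a-\bar a: a\in B_{ij},\ i\ne\pm j\rangle$. Let $\mathrm{EU}\le C^\times$ be any group that contains $E$ and is generated by transvections. The group $\mathrm{EU}(P)$ of [V] is an example. We write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\,x^{-1}$, and $H^G$ is the group generated by the $G$-conjugates of $H$.

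A subgroup $G\le C^\times$ normalized by $\mathrm{EU}$ has a *level* $L(G)$, which records the transvections in $G$. The levels that occur are the *admissible* ones, described explicitly in §2. Let $\mathrm{EU}(L)$ be generated by the $\mathrm{EU}$-conjugates of the transvections of level $L$, and put
$$\mathrm{GU}(L)=\{g\in C^\times:\ {}^g\mathrm{EU}(L)=\mathrm{EU}(L),\ [g,\mathrm{EU}]\subseteq \mathrm{EU}(L)\}.$$
The *standard description* is the following statement: a subgroup $G\le C^\times$ is normalized by $\mathrm{EU}$ if and only if $\mathrm{EU}(L)\le G\le\mathrm{GU}(L)$ for an admissible level $L$, and then $L=L(G)$.

### Known results

An algebra is *quasi-finite* if every finite subset lies in a module-finite subalgebra. Voronetsky [V, Theorem 2] proved the standard description for $\mathrm{EU}(P)$ under four assumptions:

- $l\ge4$;
- the hermitian form on $P$ is nondegenerate;
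- $C$ is quasi-finite;
- the $K$-module $e_0Ce_0$ is generated by fewer than $4l^2$ elements.

His upper group equals $\mathrm{GU}(L)$ by the remark after [V, Theorem 1]. His base ring has an involution, and our $K$ is its fixed subring. He showed by an example that the last assumption cannot simply be dropped. To my knowledge, his theorem is the strongest one known in this generality.

More is known for special classes of subgroups.

- *Overgroups.* Over commutative rings, Vavilov and Petrov described the overgroups of the elementary symplectic group [VP1] and, for $l\ge3$ and $2$ invertible, of the split elementary orthogonal group [VP2]; see also [Y]. Petrov [Pe1] treated Bak's unitary groups for $l\geq4$.
- *Subgroups of the unitary group itself.* For $l\ge3$, see Preusser [Pr1] for even groups, Bak–Preusser [BP] for $U_{2l+1}$ over quasi-finite or semilocal rings, and Preusser [Pr2] for odd groups over commutative rings. Danilevich [D] treats odd orthogonal groups of Witt index at least $2$.

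### New results

For $g\in C^\times$, let $\mathfrak c(g)$ be the ideal of $B$ generated by all $e\,xgy\,e$ with $x,y\in\mathrm{EU}$. In the next three statements we assume (H) and that **$B$ is quasi-finite over $K$ or semilocal**.

**Theorem 1.** *Let $G\le C^\times$ be normalized by $\mathrm{EU}$, and let $L=L(G)$.*

*(a) We have*
$$[[G,\mathrm{EU}],\mathrm{EU}]=\mathrm{EU}(L),\qquad \mathrm{EU}(L)\le[G,\mathrm{EU}]\le\mathrm{GU}(L).$$
*The map $L\mapsto\mathrm{EU}(L)$ is a bijection from the admissible levels onto the subgroups $G$ with $[G,\mathrm{EU}]=G$.*

*(b) Every $g\in G$ with $\mathfrak c(g)=\mathfrak c(g^{-1})=B$ lies in $\mathrm{GU}(L)$.*

**Theorem 2.** *The standard description holds if*
$$\mathfrak c(g)=B\quad\text{for all } g\in C^\times. \tag{S}$$
*Condition (S) is also necessary if $C$ is module-finite over $K$, if $C$ is semilocal, or if $\mathrm{EU}\subseteq e_0+B$.*

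**Corollary 3.** *The standard description holds in each of the following cases.*

1. *$e_0Ce_0$ is generated by fewer than $4l^2$ elements as a module over the centre of $C$.*
2. *The products $xb$, with $x\in\mathrm{EU}$ and $b\in B$, span $Ce$.*

Case 1 contains Voronetsky's theorem and extends it to $l=3$, to degenerate forms and to semilocal rings. Theorem 1 needs no hypothesis on $P_0$, so it also covers the situations where the standard description is false.

Case 2 applies, for example, to $\mathrm{EO}(P)\le\mathrm{GL}(P)$ for $P=P_0\perp H(K^l)$. Here $K$ is any commutative ring and $P_0$ is any quadratic module, possibly degenerate or infinitely generated. Indeed, there is an Eichler transvection for every vector of $P_0$.

The bound $l\ge3$ cannot be lowered. For the split group $\mathrm O_4(\mathbb F_2)$, the group $E$ is generated by two commuting copies of $\mathrm{SL}_2(\mathbb F_2)$. It is solvable, so Theorem 1(a) fails for $G=\mathrm{EU}=E$.

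**Method.** We show that in an overgroup of $E$, all conjugates of $E$ normalize the subgroup generated by transvections (§4). We then describe the normal subgroups of that subgroup (§5) and deduce the theorems (§6). The doubling of $C$ and the levels in §2 are adapted from [V] and [Pe2]. Localization and patching follow Quillen, Suslin and Bak [B]. Extraction from a Gauss cell is a known technique; see [SS]. No result of these papers is used without proof.

## 2. Transvections and levels

Let $R=C\times C^{\mathrm{op}}$, with involution $(x,y)^*=(y,x)$, and let $\zeta=(1,0)$. Identify $g\in C^\times$ with $(g,g^{-1})$, so that $C^\times$ is the unitary group $\{g\in R^\times: g^{-1}=g^*\}$. Identify $b\in B$ with $(b,\bar b)$ and $e_0$ with $(e_0,e_0)$. Then $b^*=\bar b$ and $eRe=\zeta B\oplus\zeta^*B$. Computations take place in $R$ unless marked "in $C$", which means in the first component.

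Consider the Heisenberg group
$$\mathcal H=\{(u,r)\in Re\times eRe: u^*u+r+r^*=0\},\qquad (u,r)\dotplus(u',r')=(u+u',\,r+r'-u^*u').$$
For $g\in C^\times$ and $b\in eRe$, put $g(u,r)=(gu,r)$ and $(u,r)\cdot b=(ub,b^*rb)$. These are commuting actions by endomorphisms. With $e_+=\sum_{i>0}e_i$, put
$$\phi(b)=(0,b-b^*),\qquad q(b)=(e,-e_+)\cdot b .$$
For $m=(u,r)$ and $m'=(u',r')$ we have
$$[m,m']=\phi(u'^*u),\qquad m\cdot(b+c)=m\cdot b\dotplus m\cdot c\dotplus\phi(c^*rb),\qquad \phi(b)\cdot c=\phi(c^*bc). \tag{1}$$

Define subgroups of $\mathcal H$ by
$$\mathcal H_i=\{(u,r):u\in\varepsilon_iRe_i,\ r\in e_{-i}Re_i\},\qquad \mathcal H^0=\{(u,r):eu=0\},\qquad \mathcal H^0_i=\mathcal H^0\cap\mathcal H_i.$$
The map $T_i(u,r)=1+u-u^*+r$ is an isomorphism $\mathcal H_i\to U_i$. The group $U_i$ consists of all unitary elements of $1+(1-e_i)Re_i+e_{-i}R(1-e_{-i})$. Hence every $p\in C^\times$ with $pe_iR=e_iR$ normalizes $U_{-i}$.

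Define $D_gm$ by $gm=m\dotplus D_gm$. Explicitly, $D_g(v,s)=((g-1)v,\ v^*(g-1)v)$. Direct multiplication gives
$$D_{T_i(u,r)}(v,s)=(u,r)\cdot ev\ \dotplus\ q(rv-u^*v)\ \dotplus\ \phi(v^*uv), \tag{2}$$
$$D_{T_i(u',r')}D_{T_i(u,r)}(v,s)=(-u'^*uv,\ 0), \tag{3}$$
$$T_i(m)^{-1}\,{}^gT_i(m)=T_i(D_gm)\quad\text{if } ge_{\pm i}=e_{\pm i}. \tag{4}$$

The *root elements* are the elements $T_{ij}(a)=T_j(a,0)$, with $a\in e_iRe_j$ and $i\neq\pm j$, and the elements $T_i(\gamma)$ with $\gamma\in\mathcal H_i^0$. Since $l\ge3$, each root element fixes some pair $e_{\pm k}$. Let $|i|,|j|,|k|$ be distinct, and let $\gamma=(u,r)\in\mathcal H^0_i$ and $\gamma'=(u',r')\in\mathcal H_j^0$. By (2) and (4),
$$T_{ij}(a)=T_{-j,-i}(-a^*),\qquad [T_{ij}(a),T_{jk}(b)]=T_{ik}(ab), \tag{5}$$
$$T_{ij}(a)^{-1}\,{}^{T_i(\gamma)}T_{ij}(a)=T_j(\gamma\cdot a)\,T_{-i,j}(ra), \tag{6}$$
$$T_j(\gamma')^{-1}\,{}^{T_i(\gamma)}T_j(\gamma')=T_{-i,j}(-u^*u'). \tag{7}$$
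Every transvection factors as
$$T_i(u,r)=\Big(\prod_{j\ne\pm i}T_{ji}(e_ju)\Big)\,T_i(\gamma)\quad\text{with }\gamma\in\mathcal H_i^0. \tag{8}$$

### Levels

Consider pairs $L=(I,\Gamma)$, where $I=I^*$ is an additive subgroup of $eRe$, and $\Gamma\le\mathcal H^0$ satisfies $\phi(I)\subseteq\Gamma\subseteq e_0Re\times I$. Such a pair $L'=(I',\Gamma')$ *normalizes* $L$ if
$$I'I\subseteq I,\qquad \Gamma\cdot I'\subseteq\Gamma,\qquad \Gamma'\cdot I\subseteq\Gamma,\qquad u'^*u\in I\ \text{ for }(u',r')\in\Gamma',\ (u,r)\in\Gamma .$$
A *level* is a pair normalized by itself and by $L_0=(B,\phi(B))$.

For a level $L$, the set $\mathcal M(L)=q(I)\dotplus\Gamma$ is a group by (1). The *transvections of level $L$* are the $T_i(m)$ with $m\in\mathcal M(L)\cap\mathcal H_i$. They generate a group $E(L)$. A transvection has level $L$ if and only if all its factors in (8) do.

We often use a decomposition
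$$e_j=\sum_\nu b_\nu c_\nu,\qquad b_\nu\in B_{jk},\ c_\nu\in B_{kj}. \tag{9}$$
Together with (1), it gives two membership tests.

- An element $a\in e_iRe_j$ lies in $I$ if $B_{ki}aB_{jn}\subseteq I$ for some $k,n$.
- An element $\gamma=(u,r)\in\mathcal H^0_j$ lies in $\Gamma$ if $r\in I$ and $\gamma\cdot b\in\Gamma$ for all $b$ in an additive generating set of some $B_{jk}$.

Take $k\ne\pm j$ in (9) and put $y_\nu=T_{kj}(c_\nu)$. For $\gamma=(u,r)\in\mathcal H_j^0$, formulas (1), (5) and (6) give
$$\begin{aligned}
T_{ij}(a)&=\textstyle\prod_\nu[T_{ik}(ab_\nu),y_\nu] &&(i\ne\pm k),\\
T_j(\phi(a))&=\textstyle\prod_\nu[y_\nu,T_{-k,j}((ab_\nu)^*)] &&(a\in e_{-j}Re_j),\\
T_j(\gamma\cdot b_\nu c_\nu)&=[y_\nu^{-1},T_k(\gamma\cdot b_\nu)]\;T_{-k,j}(-b_\nu^*rb_\nu c_\nu),\\
T_j(\gamma)&=\textstyle\prod_\nu T_j(\gamma\cdot b_\nu c_\nu)\cdot T_j\big(\phi(\sum_{\nu<\mu}(b_\mu c_\mu)^*rb_\nu c_\nu)\big).
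\end{aligned}\tag{10}$$
In particular $E(L_0)=E$, and $E(L)\le[E(L),E]$ for every level. So if $L'\supseteq L_0$, then $X=E(L')$ is perfect and $X=E^X$.

**Lemma 1.** *If $G\le C^\times$ is normalized by $E$, there is a unique level $L(G)$ whose transvections are exactly those in $G$. If $G'$ is normalized by $E$ and normalizes $G$, then $L(G')$ normalizes $L(G)$.*

*Proof.* Put $I_{ij}=\{a:T_{ij}(a)\in G\}$ and $\Gamma_i=\{\gamma\in\mathcal H_i^0:T_i(\gamma)\in G\}$. Use primes for $G'$, which may in particular be $G$ or $E$.

By (5), $B_{ki}I_{ij}\subseteq I_{kj}$ and $I_{ij}B_{jk}\subseteq I_{ik}$ for distinct $|i|,|j|,|k|$. As $l\ge3$, these moves connect all pairs $(i,j)$ with $i\ne\pm j$. Hence $I=BI_{ij}B$ is independent of $(i,j)$, and $e_iIe_j=I_{ij}$. By (5), also $I=I^*$ and $I'I\subseteq I$.

Suppose $T_i(u,r)\in G$. Apply (4) and (3) with the elements $T_{jk}(a),T_{-j,k}(a')\in E$. This gives $T_{-k,i}(-\bar a'au)\in G$. Hence $eu\in I$, and all factors in (8) lie in $G$.

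For $i\neq\pm j$, formulas (6) and (7) now show that $\Gamma_i\subseteq e_0Re\times I$, that
$$\Gamma_i\cdot e_iI'e_j\subseteq\Gamma_j,\qquad \Gamma'_i\cdot e_iIe_j\subseteq\Gamma_j,$$
and that $u'^*u\in I$ for $(u',r')\in\Gamma'_i$ and $(u,r)\in\Gamma_j$. By (10), $\phi(e_{-j}Ie_j)\subseteq\Gamma_j$. Inserting (9) and using (1) removes the restriction $i\ne\pm j$.

Let $\Gamma$ be generated by $\phi(I)$ and all $\Gamma_i$. Then $\Gamma\cdot e_i=\Gamma_i$, and by (1) the pair $(I,\Gamma)$ has the required properties. It is unique because, in any level, $\Gamma$ is generated by $\phi(I)$ and the groups $\Gamma\cdot e_i$. ∎

Put $\Lambda=L(\mathrm{EU})$, so that $\mathrm{EU}=E(\Lambda)$. A level $L$ is *admissible* if $\Lambda$ normalizes it. By definition $\mathrm{EU}(L)=E(L)^{\mathrm{EU}}$, and (10) gives $[\mathrm{EU}(L),\mathrm{EU}]=\mathrm{EU}(L)$.

**Lemma 2.** *Let a level $L'\supseteq L_0$ normalize a level $L$. Put $X=E(L')$ and $Y=E(L)^X$. Then $X$ preserves $\mathcal M(L')$ and $\mathcal M(L)$, and $D_g\mathcal M(L')\subseteq\mathcal M(L)$ for $g\in Y$. Moreover $L(Y)=L$.*

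*Proof.* Suppose that one of $(u,r),(v,s)$ lies in $\mathcal M(L)$ and the other in $\mathcal M(L')$. Then each term on the right of (2) lies in $\mathcal M(L)$. The same argument applies to the pairs $(L,L)$ and $(L',L')$. The assertions about $\mathcal M$ follow, using $D_{gh}m=D_gm\dotplus gD_hm$ and $D_{{}^fg}(fm)=fD_gm$.

For $m=(u,r)\in\mathcal H_i$, formula (2) gives
$$D_{T_i(m)}(e_i,0)=m\dotplus q(r). \tag{11}$$
If this lies in $\mathcal M(L)$, then $r\in I$, and so $m\in\mathcal M(L)$. Hence $L(Y)=L$. ∎

If $L\supseteq L_0$, then $\mathfrak j=\{b\in B:\zeta b\in I\}$ is an ideal of $B$ with $\bar{\mathfrak j}=\mathfrak j$, and
$$I=\{(x,y)\in eRe:\ y-\bar x\in\mathfrak j\}. \tag{12}$$

**Lemma 3 (Gauss decomposition).** *Let $g\in C^\times$ be such that $e_1ge_1$ is invertible in $e_1Re_1$. Then $g=T_1(m)\,\ell\,T_{-1}(m')^{-1}$, where $\ell$ commutes with $e_{\pm1}$.*

*Let $L\supseteq L_0$ be a level. If $N=\{y\in e_1Re:(gy,0)\in\mathcal M(L)\}$ generates $e_1Re$ as a right $eRe$-module, then $m\in\mathcal M(L)$. The same holds for $m'$, with $g^{-1},e_{-1}$ in place of $g,e_1$. Both conditions hold if $g\in E(L)$.*

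*Proof.* Let $\lambda$ be the inverse of $e_1ge_1$ in $e_1Re_1$. Since $(g\lambda)^*g\lambda=0$, we have $g\lambda=T_1(m)e_1$ for some $m\in\mathcal H_1$. Define $m'$ in the same way from $g^{-1}$, using $e_{-1}g^{-1}e_{-1}=(e_1ge_1)^*$. Then $\ell=T_1(m)^{-1}gT_{-1}(m')$ satisfies $\ell e_{\pm1}R=e_{\pm1}R$. Being unitary, it commutes with $e_{\pm1}$.

The set $N'=e_1gN\subseteq e_1I$ is a right $I$-module, and by assumption $\zeta N'+\zeta^*N'=e_1Re$. Write $e_1=\zeta y_1+\zeta^*y_2$ with $y_1,y_2\in N'e_1$. Then $(e_1-y_1)(e_1-y_2)=0$, so $e_1=y_1+y_2-y_1y_2\in N'$. Thus $\lambda\in N$, that is, $T_1(m)(e_1,0)\in\mathcal M(L)$. Now (11) gives $m\in\mathcal M(L)$.

If $g\in E(L)$, then $e_1\in N$ by Lemma 2, and likewise for $g^{-1}$. ∎

## 3. Localization

Call the data *basic* if $B$ is semilocal, or if $K$ is a finitely generated ring and $C$ is a finite $K$-module.

**Lemma 4.** *Let $B$ be quasi-finite. Every finite subset of $K+CeC$ lies in a subring $C_1$ that contains all $e_i$, is a finite algebra over a finitely generated subring $K_1\subseteq K$, and satisfies (H).*

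*Proof.* Write the given elements using scalars and finitely many products $p_\mu p'_\nu$, where $p_\mu\in Ce$, $p'_\nu\in eC$ and $p_0=p'_0=e$. Choose a finite involution-stable subset of $B$ containing all $p'_\nu p_\mu$, all $e_i$, and elements witnessing $e\in Be_iB$. It lies in a module-finite subalgebra of $B$. Fix module generators of that subalgebra.

Let $K_1$ be generated by the structure constants, the coordinates of the chosen elements, and the given scalars. As $K_1$ is Noetherian, the $K_1$-algebra $B_1$ generated by the chosen subset is module-finite. Take $C_1=K_1+\sum p_\mu B_1p'_\nu$. Then $eC_1e=B_1$. ∎

Now let the data be basic. Take $S=\{1\}$ in the semilocal case. Otherwise take $S=K\setminus\mathfrak m$ for a maximal ideal $\mathfrak m$. Let $\Psi:R\to R_S$ be the localization map. The ring $B_S$ is semilocal.

The subgroups $\Psi(sR)$, $s\in S$, define a ring topology on $R_S$, which is indiscrete if $S=\{1\}$. Let $\Omega_s$ be the group of unitary elements of $1+\Psi(sR)$. "Small" means lying in a suitable neighbourhood of $0$ or of $1$. Scaling by $S$ makes any element of $R_S$ or of its Heisenberg group small, and it does not affect membership in a level over $R_S$. We use this without further comment.

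Fix levels $L\subseteq L'$, where $L'\supseteq L_0$ normalizes $L$. Put $X=E(L')$ and $Y=E(L)^X$. The localized levels $L_S=(I_S,\Psi(\Gamma)\cdot S^{-1})$ and $L'_S$ have the same properties. Let $V_i$ and $V_i'$ be the groups of transvections with index $i$ of levels $L_S$ and $L_S'$. Put
$$\mathcal X=E(L'_S),\qquad X_s=\langle\Omega_s\cap V_i':\text{all } i\rangle,\qquad Y_s=\langle\Omega_s\cap V_i:\text{all } i\rangle^{X_s}.$$
In Lemmas 5, 6 and 8–11 we work in the localization and omit the subscript $S$ from $C,B,R,E,I,\Gamma,\mathcal H$.

We say that $g\in C_S^\times$ has property (C1), (C2) or (C3) if for every $s\in S$ there is $t\in S$ with, respectively,
$${}^gX_t\le X_s,\qquad {}^gY_t\le Y_s,\qquad [g,X_t]\subseteq Y_s .$$

**Lemma 5.** *(a) Fix $k$. If $g$ conjugates small elements of $V'_{\pm k}$ into $V'_{\pm k}$, it has (C1). If the same is also true for $V_{\pm k}$, it has (C2). If $[g,x]\in V_{\pm k}$ for small $x\in V'_{\pm k}$, it has (C3).*

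*(b) All elements of $\mathcal X$ have (C1) and (C2). Those with (C3) form a normal subgroup $Z$ of $\mathcal X$ containing all $V_i$.*

*Proof.* Put $X_s^k=\langle\Omega_s\cap V'_{k},\Omega_s\cap V'_{-k}\rangle$. Rescale the $b_\nu,c_\nu$ in (9) so that $y_\nu\in\Omega_s$. Then (8) and (10) give a $t$ with
$$X_t\le X_s^k,\qquad Y_t\le\langle\Omega_s\cap V_{k},\Omega_s\cap V_{-k}\rangle^{X_s^k}.$$
Part (a) follows from the continuity of conjugation and the identity $[g,xy]=[g,x]\,{}^x[g,y]$.

A root element fixes some $e_{\pm k}$. By (4), Lemma 2 and (a), root elements of level $L'_S$ have (C1) and (C2), and those of level $L_S$ have (C3). Now (b) follows from the identities
$$[gh,x]={}^g[h,x]\,[g,x],\qquad [g^{-1},x]={}^{g^{-1}}[g,x]^{-1},\qquad [{}^fg,x]={}^f[g,{}^{f^{-1}}x].\quad ∎$$

A subgroup $H\le C_S^\times$ has *type $L$* if it is normalized by some $X_s$, and a small transvection lies in $H$ exactly when it has level $L_S$. Such a group contains some $Y_s$.

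**Lemma 6.** *If $H$ has type $L$ and $f\in\mathcal X$, then ${}^fH$ has type $L$.*

*Proof.* We may assume that $f$ is a root element fixing $e_{\pm k}$. By Lemmas 2 and 5 and (4), there is $t$ such that $H'={}^fH\cap\Omega_t$ is normalized by $X_t$, contains $Y_t$, and satisfies $H'\cap U_{\pm k}\subseteq V_{\pm k}$. It remains to show that every transvection in $H'$ has level $L_S$.

If $T_{ji}(a)\in H'$, then $a\in I$. This is clear if $i$ or $j$ is $\pm k$. Otherwise take commutators with small $T_{ik}(b)\in E$.

Now let $T_i(u,r)\in H'$ with $i\ne\pm k$. Using (3) and (4) with small elements of $E$, as in Lemma 1, we get $eu\in I$. Hence the factor $T_i(\gamma)$ in (8) lies in $H'$. Formula (6), applied with small $T_{ik}(b)\in E$, gives $\gamma\in\Gamma$. ∎

Choose $s_0\in S$ annihilating $\ker\Psi$. Then $\Psi$ is injective on $s_0R$. For $G\le C^\times$, put $G^\flat=\Psi(G\cap(1+s_0R))$.

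**Lemma 7.** *(a) If $G$ is normalized by $X$ and has level $L$, then $G^\flat$ has type $L$.*

*(b) Let $h\in C^\times$. If $\Psi(h)$ has (C1) for every $S$ as above, then ${}^hE\le X$. If it has (C3) for every $S$, then $[h,E]\subseteq Y$.*

*Proof.* Everything is clear in the semilocal case, so consider the other case. We claim that every small transvection of level $L_S$ is the image of a transvection of level $L$ in $1+s_0R$.

Subgroups $M\le\mathcal H$ with $M\cdot K\subseteq M$ satisfy the ascending chain condition. Indeed, their first projections are $K$-modules. The sets $\{r:(0,r)\in M\}$ are modules over the ring generated by the squares of finitely many generators of $K$. The module $R$ is Noetherian over both rings.

So the directed family $M_t=\{m:m\cdot t\in\mathcal M(L)\}$, $t\in S$, has a largest member $M_t$, which equals $\Psi^{-1}\mathcal M(L_S)$. If $m\in\mathcal M(L_S)$ is the parameter of a small transvection, then $m\cdot t^{-1}$ lifts to an element $m'\in\mathcal H_i$ with coordinates in $s_0R$. Then $m'\cdot t\in\mathcal M(L)$ lifts $m$. This proves the claim.

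Part (a) follows from the claim for $L$ and $L'$, Lemma 1, and the injectivity of $\Psi$ on $1+s_0R$. The claim also gives $X_s\le X^\flat$ and $Y_s\le Y^\flat$ for some $s$.

For (b), the set $\{c\in K:{}^hT_{ij}(cB_{ij})\subseteq X\}$ is an ideal. By (C1) and injectivity it meets every $S$, so it equals $K$. The second assertion follows in the same way from the ideal $\{c:[h,T_{ij}(cB_{ij})]\subseteq Y\}$. ∎

## 4. Overgroups of $E$

**Proposition A.** *Let $B$ be quasi-finite or semilocal, let $E\le G\le C^\times$, and put $X=E(L(G))$. Then $E^G$ normalizes $X$.*

We need a form of Bass's stable range lemma.

**(‡)** *Let $p,p'$ be orthogonal idempotents of a semisimple ring $A$, and let $\psi\in pA$. Then $\psi(p+a)A=\psi(p+p')A$ for some $a\in p'Ap$.*

To see this, choose a submodule $N\subseteq p'A$ that $\psi$ maps isomorphically onto a complement of $\psi pA$ in $\psi(p+p')A$. It embeds in $pA/\psi pA$, which is isomorphic to the kernel $N_0$ of $\psi:pA\to pA$. Let $a$ map $N_0$ onto $N$ and vanish on a complement of $N_0$.

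**Lemma 8.** *Let $B$ be semilocal with radical $J$. Let $|i|,|j|,|k|$ be distinct, $F=e_i+e_j$, and $\psi\in\bar FB$. There are $f\in E$ and $w\in F+\bar FBF$ with $\psi fe_{\pm k},\ \psi fw\in J$. If $\psi B=\bar FB$, these elements can be made zero.*

*Proof.* First note a clearing step. Suppose $\psi e_{\pm k}=-\psi a_\pm$ with $a_\pm\in\bar FBe_{\pm k}$. Then $f=T_k(a_+,0)T_{-k}(a_-,0)$ satisfies $f\bar F=\bar F$ and $\psi fe_{\pm k}=0$.

It is enough to find $f$ with $\psi f\bar FB=\psi B$. Indeed, after clearing we can then solve $\psi fF=\psi fy$ with $y\in\bar FBF$, and take $w=F-y$.

Let $B$ be semisimple. Replace $\psi$ by an element of $\psi E$ for which $N=\psi\bar FB$ has maximal length. For $a\in e_{\pm k}B\bar F$ we have $(1+a-\bar a)\bar F=\bar F+a$. So (‡) and maximality give $\psi e_{\pm k}\in N$. After clearing, we may assume $\psi e_{\pm k}=0$.

For $n\neq\pm k$ and $a\in B_{nk}$, the element $\psi T_{nk}(a)=\psi+\psi a$ is again maximal, with the same $N$. The same argument gives $\psi a\in N$. Hence $N=\psi B$.

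In general, apply this to $B/J$ and lift. If $\psi B=\bar FB$, Nakayama's lemma gives $\psi f\bar FB=\bar FB$ exactly. ∎

Let the data be basic and $G\ge E$. Use §3 with $L=L'=L(G)$, and put
$$\mathcal M=\mathcal M(L_S),\qquad \Sigma=\mathcal X\,\Psi(G)\,\mathcal X .$$
The set $\Sigma$ is closed under inversion and has the following property.

**(★)** *For $h\in\Sigma$ there is $t$ such that $\langle X_t,{}^hX_t\rangle\subseteq\Sigma$ and every transvection in this group has level $L_S$.*

Indeed, let $h=f\Psi(g)f'$. The group ${}^f(G^\flat)\subseteq\Sigma$ has type $L$, and $\Psi(g)$ normalizes $G^\flat$. By Lemma 5, for any given $s$ the group $\langle X_t,{}^hX_t\rangle$ lies in ${}^f(G^\flat)\cap\Omega_s$ for suitable $t$.

The next lemma is the step that makes rank three possible. Its point is that $w$ need not be isotropic.

**Lemma 9.** *Let $|i|,|j|,|k|$ be distinct, $F=e_i+e_j$ and $w\in F+\bar FBF$. If $h\in\Sigma$ satisfies $he_{\pm k}=e_{\pm k}$ and $hw=w$ in $C$, then $h\mathcal M\subseteq\mathcal M$.*

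*Proof.* Relabel so that $(k,i,j)=(1,2,3)$, and compute in $C$. Put $d=h^{-1}-1$, so that $de_{\pm1}=dw=0$. For small $b\in FBe_{-1}$ and $c\in\bar FBe_{-1}$, put
$$x=T_{-1}(q(wb))=1+n,\qquad y=T_{-1}(c,0)=1+c-\bar c .$$
Here $n=wb-\bar b\bar w+r$ with $r\in B_{1,-1}$. Since $dn=0$, we have $[h,x]=1+nd$. Also $yn=n-\bar cb$, $dy^{-1}=d-dc$ and $cn=0$. Therefore
$$z=[y,[h,x]]=1+(n-\bar cb)(d-dc)-nd=1+v-\eta+\rho,$$
where
$$v=-wbdc,\qquad \eta=\bar cbd\in e_1C\varepsilon_1,\qquad \rho=(\bar b\bar w-r+\bar cb)dc\in B_{1,-1}.$$
So $z\in U_{-1}$, and $z\in V_{-1}$ by (★). With $\mathfrak j$ as in (12), this gives
$$\bar cb\,de\equiv-\overline{bdc}\;\bar w\pmod{\mathfrak j}. \tag{13}$$
By scaling, (13) holds for all $b$ and $c$.

Take $b\in B_{2,-1}$ and $c\in B_{-2,-1}$, and multiply (13) on the right by $e_{-3}$. Since $e_{-2}\bar we_{-3}=0$, we get $e_{-1}de_{-3}\in\mathfrak j$. Similarly $e_{-1}de_{-2}\in\mathfrak j$. Thus $bdc\in\mathfrak j$ for all $b,c$, and (13) gives $e_{-1}de\in\mathfrak j$. By symmetry, $e_1de\in\mathfrak j$.

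The element ${}^xh$ satisfies the same hypotheses as $h$, with $xd$ in place of $d$. Hence $e_1xde\in\mathfrak j$, which gives $\bar b\bar wde\in\mathfrak j$. It follows that $v,\rho\in\mathfrak j$. So $1+v=T_{-1}(q(\zeta v))$ and $1+\rho=T_{-1}(\phi(\zeta\rho))$ lie in $V_{-1}$. As $z=(1+v)(1-\eta)(1+\rho)$, also $1-\eta\in V_{-1}$.

The set $\Xi=\{\xi\in eC:((0,\xi),0)\in\mathcal M\}$ is a left $B$-module. We have shown that it contains all $\bar cbd$. So it contains $e_{-1}d$ and, by symmetry, $e_1d$. Consequently
$$f=(1+e_1d)(1+e_{-1}d)\in\mathcal X .$$
The element $\ell=fh\in\Sigma$ satisfies $\ell e_{\pm1}=e_{\pm1}=e_{\pm1}\ell$ in $C$, and hence in $R$.

By (4), (★) and scaling, $\ell$ maps $\mathcal M\cap\mathcal H_1$ into $\mathcal M$. It fixes $\phi(I)$ and $q((e_1+e_{-1})I)$ pointwise. By (1) and $e\in Be_1B$, these two sets together with $(\mathcal M\cap\mathcal H_1)\cdot B$ generate $\mathcal M$. So $\ell\mathcal M\subseteq\mathcal M$, and therefore $h\mathcal M\subseteq\mathcal M$. ∎

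**Lemma 10.** *Let $F=e_2+e_3$. Suppose $h\in\Sigma$ and $h^{\pm1}=1\pm pp'$ in $C$, with $p'\in\bar FC$. Then $h$ has (C1).*

*Proof.* Apply Lemma 8 to $p'e$. Replace $h$ by $f^{-1}hf$ and $w$ by $we_2$. Then $w\in e_2+\bar FBe_2$, and in $C$
$$e(h^{\pm1}-1)u\in J\qquad\text{for } u\in\{e_1,e_{-1},w\}. \tag{14}$$
In particular $e_1he_1$ is invertible in $e_1Re_1$.

For $c\in B_{2,-2}$, put $\omega_c=e_2+c-cw$. Then $\omega_cw=e_2$ and $\omega_ce_{-2}=c$. For small $b\in B_{-2,-1}$, put $x_{c,b}=T_{-1}(q(\bar\omega_cb))$. By (★), ${}^hx_{c,b}\in\Sigma$.

We have $x_{c,b}-1\in B(e_{-1}+\omega_c)$. Put $\psi=(e_{-1}+\omega_c)h^{-1}e$, computed in $C$. By (14),
$$\psi(e_{-1}+w)\equiv e_{-1}+e_2\pmod J,$$
so $\psi B=(e_{-1}+e_2)B$. By the last assertion of Lemma 8, an $E$-conjugate of ${}^hx_{c,b}$ satisfies the hypothesis of Lemma 9. Thus ${}^hx_{c,b}$ maps $\mathcal M$ into itself.

Now work in $R$. Apply (3) with $x=x_{0,b}$ and $x'=x_{c,b'}$:
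$$D_{{}^hx'}D_{{}^hx}(e_{-1},0)=(-h\,\bar b'cb\,h^{-1}e_{-1},\ 0)\in\mathcal M .$$
So the module $N$ of Lemma 3 contains $B_{1,-1}h^{-1}e_{-1}$. Since $e_{-1}h^{-1}e_{-1}$ is invertible in $e_{-1}Re_{-1}$, the module $N$ generates $e_1Re$.

Condition (14) is symmetric under $h\leftrightarrow h^{-1}$ and $1\leftrightarrow-1$. So Lemma 3 gives $h\in V_1\ell V_{-1}$, where $\ell\in\Sigma$ commutes with $e_{\pm1}$. The element $\ell$ normalizes $U_{\pm1}$, so it has (C1) by (★) and Lemma 5. Hence so does $h$. ∎

*Proof of Proposition A.* Let $\mathcal T$ be the set of $G$-conjugates of the generators $T_{ij}(a)$ of $E$. We claim that ${}^hE\le X$ for $h\in\mathcal T$.

After relabelling, $h={}^gT_{2,-3}(a)$. In $C$ we have $h^{\pm1}=1\pm pp'$, where $p=g(a-\bar a)$, $p'=\bar Fg^{-1}$ and $F=e_2+e_3$. For basic data the claim follows from Lemmas 10 and 7. In the quasi-finite case, use Lemma 4 to choose $C_1$ containing $p$, $p'$ and any given generator of $E$. Then apply the same two lemmas to $h\in G\cap C_1^\times$.

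For $z\in X$ we have $z^{-1}hz\in\mathcal T$, so ${}^{hz}E\le{}^zX=X$. As $X=E^X$, this gives ${}^hX\le X$. Finally, $\mathcal T$ is closed under inversion and generates $E^G$. ∎

## 5. Normal subgroups

**Proposition B.** *Let $B$ be quasi-finite or semilocal, and let $X=E(L')$ with $L'\supseteq L_0$. If $G\le C^\times$ and $X$ normalize each other, then $[G,X]=E(L(G))^X$.*

In the setting of §3, let $\Theta$ be the set of $g\in\mathcal X$ such that $[g,X_t]\subseteq H$ for some $t$ and some group $H$ of type $L$. This set contains $H\cap\mathcal X$ for every $H$ of type $L$. By Lemmas 5 and 6, it is closed under inversion and under conjugation by $\mathcal X$. It is also closed under multiplication by $Z$, because $[zg,x]=[z,{}^gx][g,x]$.

Put $Q_i=\{p\in\mathcal X:pe_iR_S=e_iR_S\}$. This group contains $V'_{-i}=\mathcal X\cap U_{-i}$ and normalizes it.

**Lemma 11.** *If $T\in V_i'$, $p\in Q_i$ and $Tp\in\Theta$, then $T\in V_i$.*

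*Proof.* Relabel so that $i=1$, and write $T=T_1(m)$. Let $H$ witness $Tp\in\Theta$. For small $x\in V'_{-1}$, the element $x'={}^{p^{-1}}x\in V'_{-1}$ is small, and
$${}^Tx\cdot x'^{-1}=[Tp,x']\in H. \tag{15}$$

*Step 1: the case $T=T_{j1}(c)$.* We may take $j=2$. Let $a\in B_{13}$ and $b\in B_{12}$ be small. By (15) with $x=T_{13}(a)$, we have $T_{23}(ca)z\in H$ for some small $z\in U_{-1}$. The commutator $[T_{12}(b),T_{23}(ca)z]$ is a small element of $H$. It has the form $T_{13}(bca)\,T_{-1}(0,*)$. So $bca\in I$, and hence $c\in I$.

*Step 2: all factors $T_{j1}$ of $T$ in (8) lie in $V_1$.* Write $m=(u,r)$. Let $y\in E$ be a small root element fixing $e_{\pm1}$. Then
$$T^{-1}[y,Tp]\,T=T_1(D_ym)\,[y,p]\in\Theta,\qquad [y,p]\in Q_1 .$$
Apply this twice, with $T_{jk}(a)$ and $T_{-j,k}(a')$. By (3) and Step 1, $\bar a'au\in I$. Hence $eu\in I$.

*Step 3.* Multiplying by an element of $Z$, we may now assume $m=\gamma=(u,r)\in\mathcal H^0_1$. Use (15) and (6) with $x=T_{12}(a)$ for small $a\in B_{12}$. After a conjugation we get
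$$T_{-1,2}(ra)\;z\;T_2(\gamma\cdot a)\in\Theta\qquad\text{with }z\in V'_{-1}.$$
The first factor lies in $V_1'$ and the others lie in $Q_1$. So $r\in I$ by Step 1, and $zT_2(\gamma\cdot a)\in\Theta$.

Since $T_2(\gamma\cdot a)\in Q_{-1}$, Step 2 applies with the index $-1$. We may therefore assume $z\in T_{-1}(\mathcal H^0_{-1})$. Then $z$ commutes with $y=T_{23}(b)$ for $b\in B_{23}$. The conjugate $g=T_2(\gamma\cdot a)z$ lies in $\Theta$. For small $b$, the element
$$y^{-1}\,{}^gy=T_3(\gamma\cdot ab)\,T_{-2,3}(a^*rab)$$
is thus a small transvection in a group of type $L$. So $\gamma\cdot ab\in\Gamma$, and hence $\gamma\in\Gamma$. ∎

*Proof of Proposition B.* Put $L=L(G)$ and $Y=E(L)^X$. Then $Y\le[G,X]\le G\cap X$. So $L=L(G\cap X)\subseteq L'$, and $L'$ normalizes $L$.

Suppose first that $G\le X$. Let $g\in G$, let $x$ be a generator of $E$, and put $h=[g,x]$. We claim that $[h,E]\subseteq Y$.

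We may assume that the data are basic. Indeed, in the quasi-finite case write $g$ as a product of transvections of $X$. Choose $C_1$ containing these, $x$, and any given generator of $E$. Replace $X$ by the group $X_1$ generated by the transvections in $X\cap C_1^\times$, and replace $G$ by $G\cap X_1$.

Now localize, and omit $\Psi$ and $S$ from the notation. By Lemma 7(a), $h\in\Theta$. Relabel so that $x-1\in FB\bar F$ with $F=e_2+e_3$. By Lemma 2, $eg^{-1}e\in I'$, so $\psi=(x-1)g^{-1}e\in FI'$.

Let $J'$ be the radical of $eRe$. By (12), the image of $I'$ in $eRe/J'$ is isomorphic to the direct product of $B/J$ and an ideal of $B/J$. So it is semisimple. By (‡) there are $a\in e_1I'F$ and $a'\in FI'e_1$ with $\psi(e_1+a'+aa')\in J'$. Put
$$f=(1+a-a^*)(1+a'-a'^*)\in\mathcal X .$$
Then $fe_1=e_1+a'+aa'$ is fixed by $x$, so $hfe_1=fe_1+g\psi fe_1$. Hence $h'=f^{-1}hf\in\Theta$ satisfies $e_1h'e_1\in e_1+J'$.

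By Lemma 3, $h'=T\ell T'$ with $T\in V_1'$, $T'\in V'_{-1}$ and $\ell\in Q_1\cap Q_{-1}$. Lemma 11, applied to $h'$ and $h'^{-1}$, gives $T,T'\in Z$. So $\ell\in\Theta$. For small $y\in V'_{\pm1}$, the commutator $[\ell,y]\in U_{\pm1}$ is small and lies in a group of type $L$, so it lies in $V_{\pm1}$. By Lemma 5, $\ell\in Z$, and hence $h\in Z$. Lemma 7(b) now proves the claim.

The group $[G,E]$ is generated by the $E$-conjugates of such elements $h$. So $[[G,E],E]\le Y$. As $E$ is perfect, the three subgroup lemma gives $[G,E]\le Y$. The centralizer of $G/Y$ in $X/Y$ is normal and contains the image of $E$. Since $X=E^X$, we get $[G,X]=Y$.

In general, the case just proved gives $Y=[G\cap X,X]$. So $G$ normalizes $Y$, and $[[G,X],X]\le Y$. As $X$ is perfect, the three subgroup lemma gives $[G,X]\le Y$. ∎

## 6. Proofs of the main results

### Proof of Theorem 1(a)

Put $\hat G=G\cdot\mathrm{EU}$, $X=E(L(\hat G))$ and $Y=E(L)^X$. Let $G^\circ$ be the normalizer of $X$ in $G$. It contains $G\cap X$ and has level $L$. By Proposition B,
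$$[G^\circ,X]=[G\cap X,X]=Y. \tag{16}$$

We show that $Y=\mathrm{EU}(L)$. We have $X=(G\cap X)\,\mathrm{EU}$ and $X$ is perfect, so $X=Y\cdot\mathrm{EU}$. By Lemma 2,
$$D_T(e_i,0)\in\mathcal M(\Lambda)\dotplus\mathcal M(L)\qquad\text{for all }T\in X .$$
Write $\Lambda=(I_\Lambda,\Gamma_\Lambda)$ and use (11).

- For $T=T_{ji}(a)\in X$ we get $a\in I_\Lambda+I$.
- For a root element $T=T_i(\gamma)\in X$ we get $\gamma\in\Gamma_\Lambda\dotplus\Gamma$. This is because $q(b_1+b_2)\equiv q(b_1)\dotplus q(b_2)$ modulo $\phi(I)$ for $b_1\in I_\Lambda$ and $b_2\in I$, and the elements $q(b)$ commute with $\mathcal H^0$.

Hence $X=\langle\mathrm{EU},E(L)\rangle$. So $X$ normalizes $\mathrm{EU}(L)$, and $Y=\mathrm{EU}(L)$.

Now (16) gives $G^\circ\le\mathrm{GU}(L)$. Since $\mathrm{EU}=E^{\mathrm{EU}}$, Proposition A gives
$$[G,\mathrm{EU}]\le G\cap E^{\hat G}\le G^\circ .$$
Together with $[\mathrm{EU}(L),\mathrm{EU}]=\mathrm{EU}(L)$, this proves the formulas. The bijection follows, because $L(\mathrm{EU}(L))=L$ for admissible $L$ by Lemma 2. ∎

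### Proof of Theorem 1(b)

Let $W\subseteq Ce$ and $W'\subseteq eC$ be the additive spans of $\mathrm{EU}\cdot B$ and $B\cdot\mathrm{EU}$ in $C$. Then $\mathfrak c(g)=W'gW$.

The span of $\{x-1:x\in E\}$ is closed under multiplication. It contains the products $(T_{-j,k}(a')-1)(T_{jk}(a)-1)=-\bar a'a$. So it contains every $B_{-k,k}$, hence every $e_k$, and therefore equals $B$. Since $\mathrm{EU}=E^{\mathrm{EU}}$, the span of $\{x-1:x\in\mathrm{EU}\}$ is $A=WW'$.

By symmetry, it suffices to prove $X\le X_1={}^gX$, for then $g\in G^\circ$. The group $E^{\hat G}$ contains and normalizes both $X$ and $X_1$. Let $L_1=(I_1,\Gamma_1)$ be the level of $X_1$. By Proposition B, $[X_1,X]=E(L_1)^X$.

Let $\mathfrak b$ be the first projection of $I_1$. It is an ideal of $B$. If $\mathfrak b=B$, choose $y\in I_1$ with $\zeta y=\zeta e$. Then $(e-y)(e-y^*)=0$, so $e\in I_1$. Thus $E\le X_1$ and $X=E^X\le X_1$, as required.

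Suppose instead that $\mathfrak b$ lies in a maximal ideal $\mathfrak p$. We compute in $C$, with congruences modulo $\mathfrak p$. By Lemma 2, $W'(z-1)W\subseteq\mathfrak b$ for $z\in[X_1,X]$. Hence for $y\in X_1$,
$$v'\,ycy^{-1}\,v\equiv v'cv\qquad(c\in A,\ v\in W,\ v'\in W').$$
Taking $v=v'=e$ and $c\in B$, for both $y$ and $y^{-1}$, shows that $eye$ is a central unit of $B/\mathfrak p$ with inverse $ey^{-1}e$. Taking $v=e$ and $c\in W$ then gives $v'yc\equiv eye\cdot v'c$.

Apply these two facts to $y={}^gx$ with $x\in\mathrm{EU}$, and extend additively. For every $c\in A$, the element $\lambda(c)=e\,gcg^{-1}e$ is central modulo $\mathfrak p$, and
$$v'\,gcg^{-1}\,v\equiv\lambda(c)\,v'v. \tag{17}$$

For $v\in W$ and $v'\in W'$, the set $\lambda(vBv')=(egv)B(v'g^{-1}e)$ is central in the simple ring $B/\mathfrak p$. If it were nonzero there, it would contain a unit. Then $egv$ would be right invertible and $v'g^{-1}e$ left invertible, so the set would be all of $B/\mathfrak p$. But $B/\mathfrak p$ is not commutative, by (H).

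So $\lambda\equiv0$, and (17) gives $\mathfrak c(g)\mathfrak c(g^{-1})\subseteq\mathfrak p$. This contradicts the hypothesis. ∎

### Proof of Theorem 2

Assume (S). By Theorem 1(b), every $G$ normalized by $\mathrm{EU}$ lies between $\mathrm{EU}(L(G))$ and $\mathrm{GU}(L(G))$. Conversely, let $\mathrm{EU}(L)\le G\le\mathrm{GU}(L)$. Then $[G,\mathrm{EU}]=\mathrm{EU}(L)$. So $G$ is normalized by $\mathrm{EU}$, and $L=L(G)$ by Theorem 1(a).

Now suppose that $\mathfrak c(g)$ lies in a maximal ideal $\mathfrak p$ of $B$. We construct a quotient $\tilde C$ of $C$ in which $e\neq0$, and an element $\sigma\in C^\times$, such that in $\tilde C$
$$W'\sigma^{\pm1}W=0\qquad\text{and}\qquad{}^{\sigma^2}A=A. \tag{18}$$

*The case $\mathrm{EU}\subseteq e_0+B$.* Here $W=W'=B$. Take $\tilde C=C/C\mathfrak pC$, $p=e_0ge$ and $p'=eg^{-1}e_0$. Then $p'p=e$ in $\tilde C$. The element $\sigma=(1+p)(1-p')(1+p)$ maps to $1-e-pp'+p-p'$, which satisfies (18).

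*The case where $C$ is module-finite or semilocal.* The ring $C/C\mathfrak pC$ has a simple Artinian quotient $\tilde C=\mathrm{End}_\Delta(\Delta^n)$ in which $e\ne0$. Let $M$ be the sum of the images of the elements of $W$, and let $N$ be the common kernel of $W'$. The image of $A$ is $\mathrm{Hom}(\Delta^n/N,M)$, and $gM\subseteq N$.

Since $\dim M\le\dim N$, we can write
$$M=(M\cap N)\oplus M_1,\qquad N=(M\cap N)\oplus M_2\oplus N_1,\qquad \Delta^n=N\oplus M_1\oplus N_2,$$
with an isomorphism $\theta:M_1\to M_2$. Let $\sigma$ act as $\theta$ on $M_1$, as $-\theta^{-1}$ on $M_2$, and as the identity on the other summands. Then (18) holds. This $\sigma$ lies in the elementary subgroup of $\mathrm{GL}_n(\Delta)$. That subgroup is generated by the sets $1+e_i\tilde Ce_j$ with $i\ne j$, the index $0$ being allowed. So $\sigma$ lifts to $C^\times$.

In both cases, let $G\le C^\times$ be the stabilizer, under conjugation, of the unordered pair $\{A,{}^\sigma A\}$ of subsets of $\tilde C$. By (18), $A$ and ${}^\sigma A$ annihilate each other, and $G$ contains $\sigma$ and $\mathrm{EU}$.

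The group $X=E(L(G))=\mathrm{EU}(L(G))$ is perfect, so it normalizes $A$. Since $X=E^X$, it maps into $1+A$. If $\sigma$ normalized $X$, the nonzero idempotent ${}^\sigma e$ would lie in $A\cap{}^\sigma A$, whose square is zero. Hence $G\not\le\mathrm{GU}(L(G))$, and the standard description fails. ∎

### Proof of Corollary 3

We verify (S).

In case 1, suppose that $ege$ lies in a maximal ideal $\mathfrak p$ of $B$. Put $p=e_0ge$ and $p'=eg^{-1}e_0$. Then $p'p\equiv e\pmod{\mathfrak p}$, so $c\mapsto p'cp$ maps $e_0Ce_0$ onto $B/\mathfrak p$. Thus $B/\mathfrak p$ has dimension less than $4l^2$ over its centre. This is impossible, because it is the direct sum of the $4l^2$ nonzero images of the $B_{ij}$.

In case 2, $\mathfrak c(g)\supseteq egCe=B$. ∎
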